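\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\xto}{\xrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title{Free groups of $\IP$-twists via leading degrees}
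\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the twists along two $\IP^n[k]$-objects generate a free group of rank two, unless the objects are orthogonal or isomorphic up to shift.
Hochenegger and Krug showed this for $k\neq0,1$, provided that a spherification functor exists.
We need neither assumption, and we make no use of spherical twists.
Instead, we follow one extremal degree of the graded Hom-spaces through a single $\IP$-twist.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The $\IP$-twists of D.~Huybrechts and R.~Thomas \cite{HT06} play the role for hyperk\"ahler varieties that the spherical twists of P.~Seidel and R.~Thomas \cite{ST} play for Calabi--Yau varieties.
The groups generated by two spherical twists are known by work of Y.~Volkov \cite{Volkov}.
In particular, such a group is free if the two objects are not shifts of each other and the graded Hom-space between them has dimension at least two.

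For $\IP$-twists, the corresponding problem was taken up by A.~Hochenegger and A.~Krug.
Their main result \cite[Thm.~B]{HK} is the following theorem under three additional hypotheses: $n\ge2$, $k\neq0,1$, and the existence of a \emph{spherification functor}, which sends both $\IP$-objects to spherical objects of a second category.
In \cite[\S6]{HK}, they ask whether the conclusion holds in general. It does.

\begin{theoremalpha}[Theorem \ref{thm:main}, Propositions \ref{prop:zero} and \ref{prop:one}]
\label{main}
Let $n\ge1$ and $k$ be integers, and let $P_1$ and $P_2$ be $\IP^n[k]$-objects of an algebraic triangulated category.
Assume that $\Hom^*(P_1,P_2)\neq0$ and that $P_1\not\cong P_2[m]$ for all $m\in\IZ$.
Then the $\IP$-twists $\PP_1$ and $\PP_2$ along these objects freely generate a free group $F_2$.
\end{theoremalpha}

The proof in \cite{HK} shows, on the level of bimodules, that a spherification functor intertwines $\IP$-twists with spherical twists.
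It then compares Hom-spaces and isomorphism classes in the two categories, and pulls back Volkov's ping-pong argument.
That argument in turn rests on an estimate for the dimensions of Hom-spaces under all powers of a spherical twist \cite[Lem.~3.3]{Volkov}.

We replace all of these steps by an observation about degrees.
Say that $k\ge2$, and attach to an object $X$ the lowest degrees in which $\Hom^*(P_1,X)$ and $\Hom^*(P_2,X)$ do not vanish.
The twist $\PP_1$ raises the first number by $nk+k-2$.
The two triangles defining $\PP_1$ bound the new value of the second number from above, unless $X$ looks like a sum of copies of $P_1$ in lowest degree; see Proposition \ref{prop:key}.
The exceptional objects form a repelling set for $\PP_1$, and the bound defines an attracting set.
This is all that the Ping-Pong Lemma with four sets asks for, so we never have to compute a power or the inverse of a twist.
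For $k<0$, the same proof works with the order of $\IZ$ reversed.

The case $k\neq0,1$, which contains \cite[Thm.~B]{HK}, is complete at the end of Section \ref{sec:free}.
The only fact that we quote is the one presupposed by the statement, namely that $\IP$-twists are autoequivalences.
Section \ref{sec:remaining} adds the two values of $k$ which are left out in \cite{HK}.

\subsection*{Related work}
Dimension estimates like Volkov's also underlie the freeness results of A.~Keating \cite{Keating} for Dehn twists about Lagrangian spheres, and of F.~Barbacovi and K.~Kikuta \cite{BK} for spherical twists.
B.C.~Torricelli \cite{Torricelli} treats twists about Lagrangian projective spaces by a reduction to spheres.

The idea of reading off the last letter of a word in twists from an extremal degree is not new.
C.~Brav and H.~Thomas \cite{BT} use it for ADE-configurations of spherical objects.
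So do A.~Nordskova and Y.~Volkov \cite{NV}, who also switch between maximal and minimal degrees according to the sign of the Calabi--Yau dimension.
A.~Licata \cite{Licata} plays ping-pong with two sets for each generator, defined through a grading, for spherical twists over a particular zigzag algebra.
What we add is a choice of sets which works for every pair of $\IP$-objects, with no knowledge of the algebra $\End^*(P_1\oplus P_2)$ beyond the definitions.

\subsection*{Conventions}
We work over an arbitrary field $\kk$.
Throughout, $\cS$ is an algebraic triangulated category in the sense of \cite{HK}, so it is the category of compact objects in the derived category of a small dg category over $\kk$.
Autoequivalences are considered up to isomorphism.

We put $\Hom^p(A,B)=\Hom(A,B[p])$ and denote the graded vector space with these components by $\Hom^*(A,B)$.
Composition of graded morphisms is written as juxtaposition, with the shifts omitted.
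A symbol $\pm$ stands for a sign which depends only on degrees. These signs never matter.

\section{Recalling $\IP$-objects and their twists}

We take the following notions from \cite{HT06}, in the generality of \cite[\S2]{HK}.

\begin{definition}
Let $n\ge1$ and $k$ be integers, and put $d=nk$.
An object $P\in\cS$ is a \emph{$\IP^n[k]$-object} if
\begin{itemize}
\item $\End^*(P)\cong\kk[t]/t^{n+1}$ as graded algebras, where $t$ has degree $k$;
\item there are isomorphisms $\Hom^p(P,X)\cong\Hom^{d-p}(X,P)^\vee$, natural in $X\in\cS$.
\end{itemize}
As usual, $\Hom^*(P,X)$ is understood to be finite-dimensional, so that $P\otimes\Hom^*(P,X)$ is an object of $\cS$.
\end{definition}

The \emph{$\IP$-twist} along $P$ is an exact autoequivalence $\PP$ of $\cS$; see \cite[Prop.~2.6]{HT06}, and \cite{Add}, \cite{AL19}, \cite[\S2]{HK} for more general settings.
By construction, its value on an object $X$ is given by two exact triangles
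\begin{gather}
P\otimes\Hom^*(P,X)[-k]\xto{\ H\ }P\otimes\Hom^*(P,X)\xto{\ \iota\ }C\,,\label{eq:first}\\
\PP X[-1]\xto{\ \partial\ }C\xto{\ e\ }X\xto{\ \rho\ }\PP X\,,\label{eq:second}
\end{gather}
where $H=\id\otimes t^*-t\otimes\id$, and $e\iota=\ev$ is the evaluation map.
We will use nothing else about the construction.
The next lemma is standard, but we include its proof to have it for all $k$.

\begin{lemma}
\label{lem:basic}
We have $\PP P\cong P[2-d-k]$. If $\Hom^*(P,X)=0$, then $\PP X\cong X$.
\end{lemma}

\begin{proof}
The second statement holds because $C=0$ in that case.
For the first, take $X=P$, so that the middle term of \eqref{eq:first} is the sum of the objects $P\otimes t^r\cong P[-rk]$ for $0\le r\le n$.
Let $\sigma\colon P\to C$ be the restriction of $\iota$ to the summand with $r=0$.
By the octahedral axiom, $\Cone(\sigma)$ is the cone of the map
\[
\bigoplus_{r=0}^n(P\otimes t^r)[-k]\longrightarrow\bigoplus_{r=1}^nP\otimes t^r
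\]
induced by $H$.
Restricted to the summands with $r<n$, this map is a triangular matrix with isomorphisms on the diagonal.
So it is a split epimorphism with kernel $P[-d-k]$, and $\Cone(\sigma)\cong P[1-d-k]$.
Finally, $e\sigma=\id_P$ gives $\PP P\cong\Cone(e)\cong\Cone(\sigma)[1]$.
\end{proof}

\section{From $\IP$-twists to leading degrees}

In order to treat both signs of $k$ at once, we order the integers by
\[
p\preceq q\quad:\Longleftrightarrow\quad
\begin{cases}
p\le q&\text{if $k\ge1$,}\\
p\ge q&\text{if $k\le0$.}
\end{cases}
\]
This order is compatible with addition, and we have $0\preceq k$, $0\preceq k-1$ and $0\preceq d$.
For $k\neq0,1$, all three inequalities are strict.
We adjoin a symbol $\infty$ which is greater than every integer with respect to $\preceq$, and which is unchanged by addition.

\begin{definition}
The \emph{leading degree} $\ell(A,B)$ of two objects is the least $p$, with respect to $\preceq$, such that $\Hom^p(A,B)\neq0$.
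We denote this non-zero space by $L(A,B)$.
If $\Hom^*(A,B)=0$, we put $\ell(A,B)=\infty$.
\end{definition}

Let $P$ be a $\IP^n[k]$-object with twist $\PP$.
As $\PP$ is an equivalence, Lemma \ref{lem:basic} gives $\Hom^p(P,X)\cong\Hom^{p+d+k-2}(P,\PP X)$, and hence
\begin{equation}
\label{eq:shift}
\ell(P,\PP X)=\ell(P,X)+d+k-2\,.
\end{equation}
Now we measure the effect of $\PP$ with a second object $Q$.

\begin{definition}
\label{def:tight}
Given $Q,X\in\cS$, put $s=\ell(Q,P)+\ell(P,X)$.
We call $X$ \emph{tight} for $(Q,P)$ if $\ell(Q,X)=s\neq\infty$ and the composition map
\[
\mu\colon L(Q,P)\otimes L(P,X)\to\Hom^s(Q,X)\,,\qquad f\otimes x\mapsto xf
\]
is injective.
\end{definition}

For example, if $k\neq0$ and $\Hom^*(Q,P)\neq0$, then $P$ itself is tight for $(Q,P)$.

\begin{proposition}
\label{prop:key}
Let $k\neq0$. If $X$ is not tight for $(Q,P)$, then
\[
\ell(Q,\PP X)\preceq\ell(Q,P)+\ell(P,X)-1\,.
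\]
\end{proposition}

\begin{proof}
The right-hand side is $s-1$, and we may assume that $s\neq\infty$.
Put
\[
V=\Hom^*(Q,P)\otimes\Hom^*(P,X)\quad\text{and}\quad W=\Hom^*(Q,C)\,.
\]
Then $V^p=0$ for $p\prec s$, and $V^s=L(Q,P)\otimes L(P,X)\neq0$.
The triangles \eqref{eq:first} and \eqref{eq:second} yield exact sequences
\begin{gather}
V^{p-k}\xto{H}V^p\xto{\iota}W^p\to V^{p-(k-1)}\,,\label{eq:les1}\\
\Hom^{p-1}(Q,\PP X)\xto{\partial}W^p\xto{e}\Hom^p(Q,X)\xto{\rho}\Hom^p(Q,\PP X)\,.\label{eq:les2}
\end{gather}
Since $0\preceq k-1$ and $0\prec k$, the first one shows that $W^p=0$ for $p\prec s$ and that $\iota\colon V^s\to W^s$ is injective.
Moreover, $e\iota=\pm\mu$ on $V^s$.

Suppose that $\mu(v)=0$ for some $v\neq0$.
Then $\iota v\in W^s$ is non-zero and killed by $e$.
By \eqref{eq:les2}, it equals $\partial y$ for some non-zero $y\in\Hom^{s-1}(Q,\PP X)$, and we are done.

Suppose instead that $\mu$ is injective.
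Then $b=\ell(Q,X)$ satisfies $b\preceq s$, and even $b\prec s$, since $X$ is not tight.
Hence $W^b=0$, and $\rho$ embeds $L(Q,X)$ into $\Hom^b(Q,\PP X)$.
This finishes the proof, as $b\prec s$ implies $b\preceq s-1$ for either of the two orders.
\end{proof}

\section{From leading degrees to free groups}
\label{sec:free}

We use the classical Ping-Pong Lemma in the following form.

\begin{lemma}
\label{lem:pingpong}
Let $g_1,g_2$ be permutations of a non-empty set $\Omega$.
Suppose that $\cX_1^+,\cX_1^-,\cX_2^+,\cX_2^-$ are pairwise disjoint subsets with $g_i(\Omega\setminus\cX_i^-)\subseteq\cX_i^+$ for $i=1,2$.
Then no non-empty reduced word in $g_1^{\pm1},g_2^{\pm1}$ is the identity.
\end{lemma}

\begin{proof}
Taking complements, we also have $g_i^{-1}(\Omega\setminus\cX_i^+)\subseteq\cX_i^-$.
By induction on $m$, a reduced word $g_{i_m}^{\epsilon_m}\cdots g_{i_1}^{\epsilon_1}$ with signs $\epsilon_1,\dots,\epsilon_m$ maps $\Omega\setminus\cX_{i_1}^{-\epsilon_1}$ into $\cX_{i_m}^{\epsilon_m}$.
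If the word is the identity, then two of the four sets cover $\Omega$.
Pick $x\in\Omega$ and an index $i$ with $x\notin\cX_i^+\cup\cX_i^-$.
As $g_ix\in\cX_i^+$ and $g_i^{-1}x\in\cX_i^-$, the two sets must be $\cX_i^+$ and $\cX_i^-$. But these miss $x$.
\end{proof}

We can now prove the main case of Theorem \ref{main}.

\begin{theorem}
\label{thm:main}
Let $k\neq0,1$, and let $P_1,P_2\in\cS$ be $\IP^n[k]$-objects with $\Hom^*(P_1,P_2)\neq0$ and $P_1\not\cong P_2[m]$ for all $m\in\IZ$.
Then their twists $\PP_1$ and $\PP_2$ freely generate a free group $F_2$.
\end{theorem}

\begin{proof}
Throughout, $\{i,j\}=\{1,2\}$.
We abbreviate $\ell_i(X)=\ell(P_i,X)$ and $u_i=\ell(P_j,P_i)$.
By Serre duality, both $u_i$ are integers and $\Hom^{d-u_1}(P_1,P_2)\neq0$. Therefore
\begin{equation}
\label{eq:serre}
u_1+u_2\preceq d\,.
\end{equation}

Let $\Omega$ be the set of isomorphism classes of objects $X$ with $\Hom^*(P_1\oplus P_2,X)\neq0$.
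It contains $P_1$.
Both twists permute $\Omega$, because they fix all other classes by Lemma \ref{lem:basic}.
We check the hypotheses of Lemma \ref{lem:pingpong} for
\begin{align*}
\cX_i^-&=\{X\in\Omega\mid X\text{ is tight for }(P_j,P_i)\}\,,\\
\cX_i^+&=\{X\in\Omega\mid\ell_j(X)+d\prec u_i+\ell_i(X)\}\,.
\end{align*}

\emph{Step 1: $\PP_i$ maps $\Omega\setminus\cX_i^-$ into $\cX_i^+$.}
Let $X\in\Omega\setminus\cX_i^-$.
If $\ell_i(X)=\infty$, then $\ell_j(X)\neq\infty$, so $\PP_iX\cong X\in\cX_i^+$.
Otherwise, Proposition \ref{prop:key} and \eqref{eq:shift} give
\begin{equation}
\label{eq:ping}
\ell_j(\PP_iX)+d+(k-1)\preceq u_i+\ell_i(X)+d+k-2=u_i+\ell_i(\PP_iX)\,.
\end{equation}
As $0\prec k-1$, we get $\PP_iX\in\cX_i^+$.

\emph{Step 2: $\cX_i^+$ meets none of the other three sets.}
By $0\preceq d$ and \eqref{eq:serre}, every $X\in\cX_i^+$ satisfies
\begin{equation}
\label{eq:plus}
\ell_j(X)\prec u_i+\ell_i(X)\quad\text{and}\quad u_j+\ell_j(X)\prec\ell_i(X)\,.
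\end{equation}
On $\cX_i^-$, the two sides of the first inequality are equal. On $\cX_j^-$, those of the second are equal.
On $\cX_j^+$, the first inequality holds with $i$ and $j$ exchanged, which contradicts the second.

\emph{Step 3: $\cX_1^-$ and $\cX_2^-$ are disjoint.}
Suppose that $X$ lies in both sets.
Then $\ell_2(X)=u_1+\ell_1(X)$ and $\ell_1(X)=u_2+\ell_2(X)$ are integers, so $u_1+u_2=0$.
Choose non-zero elements $x\in L(P_1,X)$, $f\in L(P_2,P_1)$ and $g\in L(P_1,P_2)$.
Using the two tightness conditions in turn, we find that
\[
xf\in L(P_2,X)\,,\qquad xfg\in L(P_1,X)\,,\qquad xfgf\in L(P_2,X)
\]
are all non-zero.
So $fg\in\End^0(P_1)=\kk$ and $gf\in\End^0(P_2)=\kk$ are non-zero.
Hence $f\colon P_2\to P_1[u_1]$ is an isomorphism, against our assumption.

By Lemma \ref{lem:pingpong}, every non-empty reduced word in $\PP_1^{\pm1},\PP_2^{\pm1}$ moves some isomorphism class. In particular, it is not isomorphic to the identity functor.
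\end{proof}

\begin{remark}
The set $\Omega$ and its four subsets are stable under shifts.
So the same proof shows that $F_2$ acts faithfully on objects up to isomorphism and shift.
\end{remark}

\section{Twists along $\IP^n[0]$- and $\IP^n[1]$-objects}
\label{sec:remaining}

The two remaining cases of Theorem \ref{main} lie outside the scope of \cite[Thm.~B]{HK}.
For $k=0$ we have to adjust the sets $\cX_i^-$, and for $k=1$ the sets $\cX_i^+$.
We keep the notation of the proofs of Proposition \ref{prop:key} and Theorem \ref{thm:main}.

\begin{proposition}
\label{prop:zero}
The statement of Theorem \ref{thm:main} also holds for $k=0$.
\end{proposition}

\begin{proof}
In Definition \ref{def:tight}, replace `injective' by `surjective'.
We first show that the conclusion of Proposition \ref{prop:key} holds with this notion of tightness. Again, we may assume $s\neq\infty$.
Leading degrees are now top degrees, so \eqref{eq:les1} shows that $W^p=0$ for $p\prec s$, and that $W^s$ is the cokernel of $H\colon V^s\to V^s$.
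This map is a difference of commuting nilpotent maps, hence nilpotent. Thus $W^s\neq0$.

Let $b=\ell(Q,X)$.
If $s\prec b$, then $\Hom^{s-1}(Q,\PP X)$ surjects onto $W^s$ by \eqref{eq:les2}, so it is non-zero.
If $b\preceq s$, then $e\colon W^b\to\Hom^b(Q,X)$ is not surjective: for $b\prec s$ its source vanishes, and for $b=s$ its image is that of $\mu$, while $X$ is not tight.
So \eqref{eq:les2} gives $\ell(Q,\PP X)\preceq b\preceq s\prec s-1$.

Since $0\prec k-1$ and $0\preceq d$, Steps 1 and 2 now go through unchanged.
In Step 3, we get $u_1+u_2=0$ as before.
By the two surjectivity conditions, $L(P_1,X)$ is spanned by products $xfg$ with $x\in L(P_1,X)$, $f\in L(P_2,P_1)$ and $g\in L(P_1,P_2)$.
As $t$ is nilpotent, we have $L(P_1,X)\,t\neq L(P_1,X)$.
So one of the elements $fg\in\End^0(P_1)=\kk[t]/t^{n+1}$ is not a multiple of $t$, which means that it is invertible.
Then $gf\in\End^0(P_2)$ is not nilpotent, hence invertible too, and we arrive at the same contradiction.
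\end{proof}

For $k=1$, we will meet a morphism out of $P_j$ which is killed by all morphisms from $P_i$ to $P_j$. Compare the \emph{long} morphisms of \cite{NV}.

\begin{proposition}
\label{prop:one}
The statement of Theorem \ref{thm:main} also holds for $k=1$.
\end{proposition}

\begin{proof}
We keep the original sets $\cX_i^-$, so that Proposition \ref{prop:key} and Step 3 apply, and put
\[
\cX_i^+=\{X\in\Omega\setminus\cX_j^-\mid\ell_j(X)+d\le u_i+\ell_i(X)\}\,.
\]
On this set, $\ell_j$ is finite. The first inequality of \eqref{eq:plus} holds because $d>0$, and the second one holds with $\le$.
This suffices for Step 2, as $\cX_j^-$ has been removed by hand.
In Step 1, the case $\ell_i(X)=\infty$ is unchanged.
In view of \eqref{eq:ping}, it only remains to show that $Y=\PP_iX$ is not in $\cX_j^-$ if $X\notin\cX_i^-$ and $s=u_i+\ell_i(X)\neq\infty$.

Write $P=P_i$ and $Q=P_j$.
The proof of Proposition \ref{prop:key} provides a non-zero $y\in\Hom^p(Q,Y)$ with $p\le s-1$ such that $\partial y=\iota v$ for some $v\in V$; in the second case of that proof, $y$ is in the image of $\rho$ and we take $v=0$.
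We claim that $yg=0$ for all $g\in L(P,Q)$.

To see this, note that the complex
\[
\End^*(P)\otimes\Hom^*(P,X)[-1]\xto{H}\End^*(P)\otimes\Hom^*(P,X)\xto{\ev}\Hom^*(P,X)\to0
\]
is exact.
Indeed, $H(t^r\otimes x)=\pm t^r\otimes xt\pm t^{r+1}\otimes x$, so the middle term is spanned by the image of $H$ and the subspace $\id\otimes\Hom^*(P,X)$, on which $\ev$ is bijective.
The element $vg$ of the middle term satisfies $\ev(vg)=e\partial yg=0$.
So it lies in the image of $H$, and $\partial yg=\iota vg=0$.
Therefore $yg=\rho z$ for some $z\in\Hom^*(P,X)$.
As $z$ factors through $\ev=e\iota$ and $\rho e=0$, the claim follows.

Now suppose that $Y\in\cX_j^-$. By \eqref{eq:shift} and \eqref{eq:serre},
\[
\ell_j(Y)=\ell_i(Y)-u_j=\ell_i(X)+d-1-u_j\ge s-1\ge p\,.
\]
Hence $y\in L(Q,Y)$, and the claim contradicts the injectivity of the composition map on $L(P,Q)\otimes L(Q,Y)$.
\end{proof}

\section{Further questions}

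Theorem \ref{main} does not extend verbatim to three objects.
Take an $A_2$-configuration of $2$-spherical objects $S_1,S_2$ with spherical twists $\mathsf T_1,\mathsf T_2$.
The objects $S_1$, $S_2$ and $\mathsf T_1S_2$ satisfy our hypotheses in pairs.
Their $\IP$-twists are the squares of their spherical twists by \cite[Prop.~2.9]{HT06}.
Because of the braid relation, the product of these squares in a suitable order commutes with each of them.

\begin{question}
Is there a condition on the leading degrees $\ell(P_i,P_j)$, and on the compositions of the spaces $L(P_i,P_j)$, which ensures that the twists along $P_1,\dots,P_m$ generate a free group of rank $m$?
\end{question}

Our argument also depends on the $\IZ$-grading, whereas Keating's works in $\IZ/2$-graded Fukaya categories.

\begin{question}
Does Theorem \ref{main} have an analogue for $\IZ/2$-graded categories?
\end{question}

\begin{thebibliography}{Add16}

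\bibitem[Add16]{Add}
N.~Addington, \emph{New derived symmetries of some hyperk\"ahler varieties}, Algebr. Geom. \textbf{3} (2016), 223--260.

\bibitem[AL19]{AL19}
R.~Anno and T.~Logvinenko, \emph{$\IP^n$-functors}, arXiv:1905.05740.

\bibitem[BK22]{BK}
F.~Barbacovi and K.~Kikuta, \emph{Spherical twists, relations and the center of autoequivalence groups of K3 surfaces}, arXiv:2210.00228.

\bibitem[BT11]{BT}
C.~Brav and H.~Thomas, \emph{Braid groups and Kleinian singularities}, Math. Ann. \textbf{351} (2011), 1005--1017.

\bibitem[HK25]{HK}
A.~Hochenegger and A.~Krug, \emph{Relations among $\IP$-twists}, Int. Math. Res. Not. IMRN (2025), no.~6, rnaf056; arXiv:2207.14120.

\bibitem[HT06]{HT06}
D.~Huybrechts and R.~Thomas, \emph{$\IP$-objects and autoequivalences of derived categories}, Math. Res. Lett. \textbf{13} (2006), 87--98.

\bibitem[Kea14]{Keating}
A.~Keating, \emph{Dehn twists and free subgroups of symplectic mapping class groups}, J. Topol. \textbf{7} (2014), 436--474.

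\bibitem[Lic16]{Licata}
A.~Licata, \emph{On the 2-linearity of the free group}, arXiv:1606.06444.

\bibitem[NV19]{NV}
A.~Nordskova and Y.~Volkov, \emph{Faithful actions of braid groups by twists along ADE-configurations of spherical objects}, arXiv:1910.02401.

\bibitem[ST01]{ST}
P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001), 37--108.

\bibitem[Tor24]{Torricelli}
B.C.~Torricelli, \emph{Projective twists and the Hopf correspondence}, Algebr. Geom. Topol. \textbf{24} (2024), 4139--4200.

\bibitem[Vol19]{Volkov}
Y.~Volkov, \emph{Groups generated by two twists along spherical sequences}, arXiv:1901.10904.

\end{thebibliography}

\end{document}
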